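# A short proof of the weak rate 1/2 for kinetic SDEs with integrable drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Lê and Ling proved that the density of a tamed Euler scheme for a kinetic SDE with integrable drift converges at rate 1/2, however close the drift is to criticality. We give a short, self-contained proof of their theorem. It uses no Girsanov transform, no a priori estimate on the scheme, and no Besov or paraproduct calculus. The taming error and the discretization error come from one elementary product estimate. The proof also removes one of the hypotheses: the drift has to be tamed only during the first time step.

## 1. Introduction

### 1.1 Setting and statement

Write $z=(x,v)\in\mathbb R^d\times\mathbb R^d$ and $\Gamma_tz=(x+tv,v)$. For $m=(m_x,m_v)\in[1,\infty]^2$ put

$$
\|f\|_m=\Big\|\,\|f(x,v)\|_{L^{m_x}(dx)}\Big\|_{L^{m_v}(dv)},\qquad \alpha(m)=\frac{3d}{2m_x}+\frac d{2m_v}.
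$$

Inequalities between exponents, reciprocals and Hölder conjugates $m'$ are taken componentwise. Throughout, $p,q\in[2,\infty]^2$ satisfy

$$
q\ge p,\qquad a:=\alpha(p)<\tfrac12,\qquad c:=\alpha(q)\le a .
$$

Let $b,b^h:[0,1]\times\mathbb R^{2d}\to\mathbb R^d$ be Borel, and write $b_r=b(r,\cdot)$. Let $Z=(X,V)$ be any weak solution of

$$
dX_r=V_r\,dr,\qquad dV_r=b_r(Z_r)\,dr+dW_r,\qquad Z_0=z_0, \tag{1}
$$

so that in particular $\int_0^1|b_r(Z_r)|\,dr<\infty$ almost surely. For a step $h\in(0,1]$ put $\underline r=h\lfloor r/h\rfloor$. The scheme $Z^h=(X^h,V^h)$ is

$$
dX^h_r=V^h_r\,dr,\qquad dV^h_r=b^h_r\big(\Gamma_{r-\underline r}Z^h_{\underline r}\big)\,dr+dW_r,\qquad Z^h_0=z_0. \tag{2}
$$

The distance between $b$ and $b^h$ is measured with anisotropic dyadic blocks. For $\xi=(\xi_1,\xi_2)$ let $|\xi|_*=|\xi_1|^{1/3}+|\xi_2|$, which is subadditive. Fix an even real function $\chi\in C_c^\infty(\mathbb R^{2d})$ with $\chi=1$ on $\{|\xi|_*\le1\}$ and $\chi=0$ on $\{|\xi|_*>2\}$. For $j\in\mathbb Z$ let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-3j}\xi_1,2^{-j}\xi_2)$. Put $R_0=S_0$, and $R_j=S_j-S_{j-1}$ for $j\ge1$.

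**Theorem 1.** Let $\zeta\in[0,\frac12]$, $\delta>1$, $\varepsilon\ge0$ and $K<\infty$. Assume:

- **(H1)** $\|b_r\|_p\le K$ and $\|b^h_r\|_p\le K$ for all $r\in[0,1]$.
- **(H2)** $\|R_j(b_r-b^h_r)\|_p\le K(2^j\varepsilon)^\delta$ for all $j\ge0$ and almost all $r\in[h,1]$.
- **(H3)** $|b^h_r(z)|\le Kh^{-\zeta}$ for all $r\in[0,h)$ and all $z$.

Then for every $t\in(0,1]$ the variables $Z_t$ and $Z^h_t$ have densities $\rho_t$ and $\rho^h_t$, and

$$
\|\rho_t-\rho^h_t\|_{q'}\le C\,(\sqrt h+\varepsilon)\,t^{-(\zeta\vee a)-c},\qquad C=C(d,p,q,\zeta,\delta,K). \tag{3}
$$

**This contains the theorem of Hao, Lê and Ling** [HLL, Theorem 1.3]. There $h=1/n$ and $b^h=b_n$. They assume (H1) and (H3), and for some $\vartheta>0$ and $\delta\in(1,2)$ the Besov bound

$$
\sum_{j\ge0}2^{-j\delta}\|R_j(b-b_n)(r)\|_p\le Kn^{-\vartheta\delta}\quad\text{for a.e. } r\in(0,1].
$$

They also assume

$$
\lim_{\lambda\downarrow0}\ \sup_n\ (n^{-1/2}\wedge\lambda)\sup_{r,z}|b_n(r,z)|=0. \tag{G}
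$$

Their conclusion is

$$
\|\rho_t-\rho_t^{1/n}\|_{q'}\le Cn^{-(\vartheta\wedge\frac12)}t^{-(\zeta\vee a)-a}.
$$

Their Besov bound gives (H2) with $\varepsilon=n^{-\vartheta}$. Since $c\le a$ and $t\le1$, their conclusion follows from (3). (The exponent $c$ in place of $a$ also appears in the course of their proof.)

### 1.2 Previous work

Weak well-posedness of (1) under (H1) is due to Ren and Zhang [RZ]. We need it only to know that Theorem 1 is not vacuous.

For non-degenerate equations, Bencheikh and Jourdain [BJ] obtained rate 1/2 in total variation for bounded drifts. Jourdain and Menozzi [JM1] obtained a pointwise rate for integrable drifts, which degenerates at criticality. The kinetic rate 1/2 is due to Hao, Lê and Ling [HLL]; see also their earlier preprint [HLL0]. I know of no proof of the kinetic theorem other than theirs. It has three main parts:

1. A priori estimates for the scheme, obtained from exponential moment bounds and Girsanov's theorem. This is where (G) is used.
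2. A bound on the taming error by paraproduct estimates and the Besov smoothing estimates of [HRZ].
3. A separate analysis of the quadrature error, which needs the time regularity of the law of the scheme.

More recently, Jourdain and Menozzi [JM2] proved a related result for non-degenerate Brownian or stable noise and a truncated drift. They use Aronson-type bounds for both the equation and the scheme, and a six-term decomposition of the error. Their result covers neither the kinetic equation nor general approximations of type (H2).

### 1.3 What is new

The proof below makes two simplifications.

**All local errors are evaluated on the exact density.** One step of (2) is a deterministic kick followed by free motion. After telescoping, the law of the scheme appears only in the term that Grönwall's lemma absorbs. So no a priori bound or regularity estimate for the scheme is needed.

**The two errors are the same estimate.** Both are controlled by the change in a product $\rho_rF_r$ when its two factors are slightly perturbed. Here $F_r$ is the velocity gradient of the freely evolved test function. This is Lemma 4, and its proof takes a few lines.

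As a by-product, (G) is not needed, and $b^h$ may be unbounded after time $h$. For example, the untamed choice $b^h_r=b_r\mathbf 1_{r\ge h}$ satisfies the hypotheses with $\varepsilon=\zeta=0$, so its error is at most $C\sqrt h\,t^{-a-c}$.

Several ideas are borrowed. Duhamel's formula followed by Grönwall's lemma in the norm dual to that of the drift is the strategy of [BJ, HLL, JM2]. Telescoping a weak error is classical [TT], as is testing consistency on the exact solution [LR]. The Fourier support observation in Step 1 of Section 5 is the one underlying Bony's paraproduct [Bo]. The two Hölder pairings in Lemma 4 have counterparts in the paraproduct argument of [HLL].

Besides Itô's formula and elementary Fourier analysis, we use only standard facts on mixed norms [BP]. These are the inequalities of Hölder, Young and Minkowski, convergence of mollifications for finite exponents, and the duality formula $\|f\|_{m'}=\sup_{\|\varphi\|_m\le1}\int|f\varphi|$.

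We write $\langle f,\varphi\rangle=\int f\cdot\varphi$. Constants in $\lesssim$ depend only on $d,\zeta,\delta,K$, the exponents and the fixed kernels involved. Note that $\|f\circ\Gamma_t\|_m=\|f\|_m$.

## 2. Elementary tools

### Time integrals

For $\beta,\sigma<1$,

$$
\int_0^tr^{-\beta}(t-r)^{-\sigma}dr=C_{\beta,\sigma}\,t^{1-\beta-\sigma}. \tag{4}
$$

For $0\le\beta<1$ and $\tau>0$,

$$
\int_0^tr^{-\beta}(t-r)^{-1/2}\Big(1\wedge\frac\tau{t-r}\Big)dr\lesssim\sqrt\tau\,t^{-\beta}. \tag{5}
$$

To see (5), on $r\le t/2$ bound the minimum by $\sqrt{\tau/(t-r)}$. On $r\ge t/2$ use $r^{-\beta}\le2t^{-\beta}$ and $\int_0^\infty s^{-1/2}(1\wedge\frac\tau s)\,ds=4\sqrt\tau$.

We also use the singular Grönwall lemma [He, §7.1]. Let $\beta,\sigma\in[0,1)$, and let $f:(0,1]\to[0,\infty]$ be integrable. Then

$$
f(t)\lesssim At^{-\beta}+\int_0^t(t-r)^{-\sigma}f(r)\,dr\ \text{ for all }t
\quad\Longrightarrow\quad f(t)\lesssim At^{-\beta}. \tag{6}
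$$

Indeed, by (4), finitely many iterations give $f(t)\lesssim At^{-\beta}+\int_0^tf$. The usual Grönwall lemma, applied to $\int_0^tf$, then gives $\int_0^1f\lesssim A$.

### The free semigroup

For a Schwartz function $k$, a subscript denotes the kinetic dilation

$$
k_t(x,v)=t^{-2d}k(t^{-3/2}x,t^{-1/2}v).
$$

It satisfies $k_t\circ\Gamma_{\pm t}=(k\circ\Gamma_{\pm1})_t$. A *mollifier* is an even Schwartz function with integral 1. For example, $S_jf=\omega_{4^{-j}}*f$, where $\omega$ is the mollifier with Fourier transform $\chi$.

The vector $(\int_0^tW_r\,dr,W_t)$ has density $g_t$, where $g$ is a non-degenerate centred Gaussian density. Both $g$ and $\bar g=g\circ\Gamma_1$ are mollifiers. The semigroup of (1) with $b=0$, and its adjoint, are

$$
P_tf=(g_t*f)\circ\Gamma_t=\bar g_t*(f\circ\Gamma_t),\qquad P_t^*f=(\bar g_t*f)\circ\Gamma_{-t}. \tag{7}
$$

Put $Q_t=\nabla_vP_t$. Then

$$
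Q_tf=t^{-1/2}(\nabla_v\bar g)_t*(f\circ\Gamma_t),\qquad
Q_t^*f=-t^{-1/2}(\nabla_xg+\nabla_vg)_t*(f\circ\Gamma_{-t}). \tag{8}
$$

In the second formula $f$ is vector valued and a scalar product is understood.

**Lemma 2.** Let $k$ be a Schwartz function, $\psi$ a mollifier, $m\le\ell$ exponents, and $t,\tau>0$. Let $U$ be $Q_t$ or $Q_t^*$. Then

$$
\|k_t\|_{m'}\lesssim t^{-\alpha(m)},\qquad \|\psi_\tau*k_t-k_t\|_{m'}\lesssim t^{-\alpha(m)}\Big(1\wedge\frac\tau t\Big), \tag{9}
$$

$$
\|\nabla_x^i\nabla_v^jP_tf\|_\ell\lesssim t^{-\frac{3i+j}2-\alpha(m)+\alpha(\ell)}\|f\|_m\qquad(i+j\le2), \tag{10}
$$

$$
\|Uf\|_m\lesssim t^{-1/2}\|f\|_m,\qquad\|\psi_\tau*Uf-Uf\|_m\lesssim t^{-1/2}\Big(1\wedge\frac\tau t\Big)\|f\|_m. \tag{11}
$$

*Proof.* By scaling, $\|k_t\|_{m'}=t^{-\alpha(m)}\|k\|_{m'}$ and $\psi_\tau*k_t-k_t=(\psi_\lambda*k-k)_t$, where $\lambda=\tau/t$. Since $\psi$ is even with integral 1,

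$$
\psi_\lambda*k-k=\frac12\int\psi_\lambda(w)\big[k(\cdot+w)+k(\cdot-w)-2k\big]\,dw .
$$

The $L^{m'}$ norm of this function is $\lesssim\int|\psi_\lambda(w)|\,(1\wedge|w|^2)\,dw\lesssim1\wedge\lambda$. This proves (9). Young's inequality in (7) and (8) then gives (10) and (11). ∎

## 3. The exact density

**Lemma 3.** For $t\in(0,1]$, $Z_t$ has a density $\rho_t$. For every exponent $m\ge p$, mollifier $\psi$, $\tau>0$ and $0<s<t$,

$$
\|f\rho_t\|_{p'}\lesssim t^{-a-\alpha(m)}\|f\|_m, \tag{12}
$$

$$
\|\psi_\tau*\rho_t-\rho_t\|_{p'}\lesssim\sqrt\tau\;t^{-\frac12-a}, \tag{13}
$$

$$
\|\rho_s\circ\Gamma_{s-t}-\rho_t\|_{p'}\lesssim\sqrt{t-s}\;s^{-\frac12-a}. \tag{14}
$$

*Proof.* **Duhamel's formula.** Let $B$ be a progressively measurable process such that $\mu(r)=\mathbb E|B_r|$ is integrable. Let $Y$ be given by (1) with $B_r$ in place of $b_r(Z_r)$. For $\varphi\in C_c^\infty$, the function $u_r=P_{t-r}\varphi$ solves $(\partial_r+v\cdot\nabla_x+\frac12\Delta_v)u=0$, and $\nabla_vu$ is bounded. Itô's formula gives

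$$
\mathbb E\varphi(Y_t)=\mathbb EP_{t-s}\varphi(Y_s)+\int_s^t\mathbb E\big[B_r\cdot Q_{t-r}\varphi(Y_r)\big]dr,\qquad0\le s<t. \tag{15}
$$

Suppose that $\int_0^t(t-r)^{-1/2-a}\mu(r)\,dr<\infty$. By (8), each term of (15) is then the integral of $\varphi$ against a finite signed measure. So (15) holds for all bounded Borel $\varphi$. By (10) and monotone convergence, for all Borel $\varphi$,

$$
\mathbb E|\varphi(Y_t)|\lesssim\|\varphi\|_p\Big(t^{-a}+\int_0^t(t-r)^{-\frac12-a}\mu(r)\,dr\Big). \tag{16}
$$

Take $B_r=b_r(Z_r)\mathbf 1_{r<T_N}$, where $T_N=\inf\{t:\int_0^t|b_r(Z_r)|\,dr\ge N\}$. Then $Y_t=Z_t$ on $\{t<T_N\}$, so $\mu(t)\le\mathbb E|b_t(Y_t)|$. Hence (16) gives

$$
\mu(t)\lesssim t^{-a}+\int_0^t(t-r)^{-\frac12-a}\mu(r)\,dr,
$$

which also holds trivially when the integral is infinite. By (6), $\mu(t)\lesssim t^{-a}$ uniformly in $N$. Letting $N\to\infty$ gives $\mathbb E|b_t(Z_t)|\lesssim t^{-a}$.

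So (15) and (16) apply to $Y=Z$ for every $t$. Thus $\mathbb E|\varphi(Z_t)|\lesssim t^{-a}\|\varphi\|_p$, and in particular $Z_t$ has a density. We fix a jointly measurable version of it.

**Proof of (12).** For $\theta\in[0,1]$ define $p_\theta$ by $1/p_\theta=1/p+\theta/m$. Then $p_\theta\ge1$ because $m\ge p\ge2$, and $\alpha(p_\theta)\le2a<1$. By Hölder's inequality and duality, (12) follows from the case $\theta=1$ of

$$
\mathbb E|\varphi(Z_t)|\lesssim t^{-\alpha(p_\theta)}\|\varphi\|_{p_\theta}. \tag{17}
$$

We have just proved the case $\theta=0$. Assume (17) for $\theta$, and let $\theta<\nu\le1$ with $\nu-\theta\le\frac12-a$. Take a bounded $\varphi\ge0$ with $\|\varphi\|_{p_\nu}\le1$. By Hölder's inequality and (10),

$$
\|b_r\cdot Q_{t-r}\varphi\|_{p_\theta}\le K\|Q_{t-r}\varphi\|_{m/\theta}\lesssim(t-r)^{-\sigma},\qquad\sigma=\tfrac12+a+(\nu-\theta)\alpha(m)<1,
$$

where $m/0=(\infty,\infty)$. So (15) and (4) give

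$$
\mathbb E\varphi(Z_t)\lesssim t^{-\alpha(p_\nu)}+\int_0^tr^{-\alpha(p_\theta)}(t-r)^{-\sigma}dr\lesssim t^{-\alpha(p_\nu)}\big(1+t^{\frac12-a}\big).
$$

By monotone convergence, (17) holds for $\nu$. Finitely many such steps reach $\theta=1$.

**Proof of (13) and (14).** In terms of densities, (15) reads

$$
\rho_t=P^*_{t-s}\rho_s+\int_s^tQ^*_{t-r}(b_r\rho_r)\,dr,
$$

where for $s=0$ the first term is $g_t(\cdot-\Gamma_tz_0)$. By (12), $\|b_r\rho_r\|_{p'}\lesssim r^{-2a}$.

Take $s=0$. By (9), (11) and (5), the left side of (13) is

$$
\lesssim t^{-a}\Big(1\wedge\frac\tau t\Big)+\int_0^tr^{-2a}(t-r)^{-1/2}\Big(1\wedge\frac\tau{t-r}\Big)dr\lesssim\sqrt\tau\,\big(t^{-\frac12-a}+t^{-2a}\big).
$$

Since $2a\le\frac12+a$, this proves (13).

Now take $s>0$. By (7), (11) and (13), the left side of (14) is

$$
\lesssim\|\bar g_{t-s}*\rho_s-\rho_s\|_{p'}+\int_s^t(t-r)^{-1/2}r^{-2a}dr\lesssim\sqrt{t-s}\;s^{-\frac12-a}.\qquad∎
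$$

## 4. The product estimate

Fix $t\in(0,1]$ and a bounded, compactly supported Borel function $\varphi$ with $\|\varphi\|_q\le1$. Put

$$
u_r=P_{t-r}\varphi,\qquad F_r=\nabla_vu_r=Q_{t-r}\varphi .
$$

By (15),

$$
\mathbb E\varphi(Z_t)=u_0(z_0)+\int_0^t\langle b_r,\rho_rF_r\rangle\,dr. \tag{18}
$$

For $\tau>0$ and $0<r<t$ define

$$
\Lambda_\tau(r)=\sqrt\tau\;r^{-\frac12-a}(t-r)^{-\frac12-c}+r^{-a-c}(t-r)^{-\frac12}\Big(1\wedge\frac\tau{t-r}\Big).
$$

This function is increasing in $\tau$. By (4) and (5),

$$
\int_0^t\Lambda_\tau(r)\,dr\lesssim\sqrt\tau\;t^{-a-c}. \tag{19}
$$

**Lemma 4.** For $0<r<t$:

- **(i)** $\|\rho_rF_r-(S_j\rho_r)(S_jF_r)\|_{p'}\lesssim\Lambda_{4^{-j}}(r)$ for all $j\in\mathbb Z$.
- **(ii)** $\|\rho_rF_r-(\rho_s\circ\Gamma_{s-r})(g_{r-s}*F_r)\|_{p'}\lesssim\Lambda_{r-s}(r)$ if $r/2\le s<r$.
- **(iii)** $\|\rho_rF_r\|_{p'}\lesssim\Lambda_\tau(r)$ if $r\le\tau$.

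*Proof.* In each case we must bound $\rho_rF_r-\tilde\rho\tilde F$, where $\tilde F=\psi_\tau*F_r$ with $\psi\in\{\omega,g\}$, and

$$
\|\rho_r-\tilde\rho\|_{p'}\lesssim\sqrt\tau\,r^{-\frac12-a}.
$$

In (i) this bound is (13) with $\tau=4^{-j}$. In (ii) it is (14) with $\tau=r-s$. In (iii) we take $\tilde\rho=0$ and use (12) with $f=1$. Now write

$$
\rho_rF_r-\tilde\rho\tilde F=(\rho_r-\tilde\rho)\tilde F+\rho_r(F_r-\tilde F).
$$

By (10), $\|\tilde F\|_\infty\lesssim(t-r)^{-1/2-c}$, which gives the first term of $\Lambda_\tau(r)$. By (12), $\|\rho_r(F_r-\tilde F)\|_{p'}\lesssim r^{-a-c}\|F_r-\tilde F\|_q$, and (11) gives the second term. ∎

## 5. Proof of Theorem 1

First, the scheme is well defined and has densities. On the first step the drift is bounded, by (H3). On a later step starting at $s$, the function $z\mapsto\int_s^{(s+h)\wedge1}|b^h_r(\Gamma_{r-s}z)|\,dr$ is in $L^p$. It is therefore almost surely finite at $Z^h_s$, provided $Z^h_s$ has a density. During each step, $Z^h_r$ is a function of $Z^h_s$ plus an independent non-degenerate Gaussian vector, so it has a density. The claim follows by induction.

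We keep the notation of Section 4.

### Step 1. Replacing $b$ by $b^h$

Put $e_r=b_r-b^h_r$. Since $\rho_rF_r\in L^{p'}$ and $p'$ is finite, $S_j(\rho_rF_r)\to\rho_rF_r$ in $L^{p'}$. Hence

$$
\langle e_r,\rho_rF_r\rangle=\sum_{j\ge0}\langle R_je_r,\rho_rF_r\rangle .
$$

Let $j\ge1$. The functions $S_{j-3}\rho_r$ and $S_{j-3}F_r$ are in $L^2$, with Fourier support in $\{|\xi|_*\le2^{j-2}\}$. Their product is in $L^1\cap L^{p'}$ and has Fourier support in $\{|\xi|_*\le2^{j-1}\}$. The symbol of the symmetric operator $R_j$ vanishes on this set. Therefore

$$
\langle R_je_r,\rho_rF_r\rangle=\big\langle R_je_r,\ \rho_rF_r-(S_{j-3}\rho_r)(S_{j-3}F_r)\big\rangle .
$$

By (H1), (H2) and Lemma 4(i), for almost all $r\in(h,t)$,

$$
|\langle R_je_r,\rho_rF_r\rangle|\lesssim\big(1\wedge(2^j\varepsilon)^\delta\big)\,\Lambda_{4^{3-j}}(r).
$$

For $j=0$ the same bound follows from Lemma 4(iii). By (19),

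$$
\int_{h\wedge t}^t|\langle e_r,\rho_rF_r\rangle|\,dr\lesssim t^{-a-c}\sum_{j\ge0}2^{-j}\big(1\wedge(2^j\varepsilon)^\delta\big)\lesssim\varepsilon\,t^{-a-c}.
$$

For the last inequality, split the sum at $2^j\varepsilon=1$ and use $\delta>1$.

The part of the integral in (18) over $(0,h\wedge t)$ is $\lesssim\sqrt h\,t^{-a-c}$, by Lemma 4(iii) and (19). Thus

$$
\Big|\mathbb E\varphi(Z_t)-u_0(z_0)-\int_{h\wedge t}^t\langle b^h_r,\rho_rF_r\rangle\,dr\Big|\lesssim(\sqrt h+\varepsilon)\,t^{-a-c}. \tag{20}
$$

### Step 2. The scheme is a kick followed by free motion

From now on $s\in\{0,h,2h,\dots\}$ denotes a grid point with $s<t$, and $s^+=(s+h)\wedge t$. Define the kick $D_s=(D_s^x,D_s^v)$ and its majorant $M_s$ by

$$
D_s(z)=\int_s^{s^+}\big((s-r)\,b^h_r(\Gamma_{r-s}z),\ b^h_r(\Gamma_{r-s}z)\big)\,dr,\qquad M_s(z)=\int_s^{s^+}|b^h_r(\Gamma_{r-s}z)|\,dr .
$$

Then $|D^x_s|\le(t-s)M_s$, $|D^v_s|\le M_s$ and $\|M_s\|_p\le K(s^+-s)$. Integrating (2) gives

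$$
Z^h_{s^+}=\Gamma_{s^+-s}\big(Z^h_s+D_s(Z^h_s)\big)+\Big(\int_s^{s^+}(W_r-W_s)\,dr,\ W_{s^+}-W_s\Big).
$$

Since $P_{s^+-s}u_{s^+}=u_s$, it follows that $\mathbb Eu_{s^+}(Z^h_{s^+})=\mathbb Eu_s\big(Z^h_s+D_s(Z^h_s)\big)$. Telescoping,

$$
\mathbb E\varphi(Z^h_t)=u_0(z_0)+H_0(z_0)+\sum_{h\le s<t}\langle\rho^h_s,H_s\rangle,\qquad H_s(z)=u_s(z+D_s(z))-u_s(z). \tag{21}
$$

By (10), $\|\nabla_x^i\nabla_v^ju_s\|_\infty\lesssim(t-s)^{-(3i+j)/2-c}$. Taylor's formula therefore gives

$$
|H_s|\lesssim M_s\,(t-s)^{-\frac12-c},\qquad|H_s-D_s\cdot\nabla u_s|\lesssim M_s^2\,(t-s)^{-1-c}. \tag{22}
$$

In particular, by (H3) and $h\wedge t\le h^{\frac12+\zeta}t^{\frac12-\zeta}$,

$$
|H_0(z_0)|\lesssim h^{-\zeta}(h\wedge t)\,t^{-\frac12-c}\le\sqrt h\;t^{-\zeta-c}. \tag{23}
$$

### Step 3. The local error on the exact density

Let $s\ge h$, so that $s\ge r/2$ for $r\in(s,s^+)$. We claim that

$$
\Big|\langle\rho_s,H_s\rangle-\int_s^{s^+}\langle b^h_r,\rho_rF_r\rangle\,dr\Big|\lesssim\int_s^{s^+}\Lambda_h(r)\,dr. \tag{24}
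$$

Consider first the Taylor remainder. By (12),

$$
\langle\rho_s,M_s^2\rangle\le\|M_s\|_p\|M_s\rho_s\|_{p'}\lesssim(s^+-s)^2s^{-2a}.
$$

We have $s^+-s\le\sqrt{h(t-s)}$ and $2a\le\frac12+a$. So (22) gives

$$
|\langle\rho_s,H_s-D_s\cdot\nabla u_s\rangle|\lesssim(s^+-s)\,\sqrt h\;s^{-\frac12-a}(t-s)^{-\frac12-c}\lesssim\int_s^{s^+}\Lambda_h(r)\,dr .
$$

Next consider the linear term. Differentiating the identity $u_s=(g_{r-s}*u_r)\circ\Gamma_{r-s}$ gives

$$
\big(\nabla_v+(s-r)\nabla_x\big)u_s=(g_{r-s}*F_r)\circ\Gamma_{r-s}.
$$

By the definition of $D_s$ and the change of variables $z\mapsto\Gamma_{s-r}z$,

$$
\langle\rho_s,D_s\cdot\nabla u_s\rangle=\int_s^{s^+}\big\langle b^h_r,\ (\rho_s\circ\Gamma_{s-r})(g_{r-s}*F_r)\big\rangle\,dr .
$$

Now (24) follows from (H1) and Lemma 4(ii).

### Step 4. Grönwall's lemma

Put $\eta=\sqrt h+\varepsilon$ and $\gamma=\zeta\vee a$. Define $f(r)=\|\rho_{\underline r}-\rho^h_{\underline r}\|_{p'}$ for $r\ge h$, and $f(r)=0$ for $r<h$. By Hölder's inequality and (22),

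$$
|\langle\rho^h_s-\rho_s,H_s\rangle|\lesssim(s^+-s)(t-s)^{-\frac12-c}f(s).
$$

Use this to replace $\rho^h_s$ by $\rho_s$ in (21). Then apply (23), (24) and (19), and compare with (20). Taking the supremum over $\varphi$, we obtain for every $t\in(0,1]$

$$
\|\rho_t-\rho^h_t\|_{q'}\lesssim\eta\,t^{-\gamma-c}+\int_0^t(t-\underline r)^{-\frac12-c}f(r)\,dr. \tag{25}
$$

First take $q=p$, so that $c=a$. At a grid point, the right side of (25) involves only earlier grid points. By induction the step function $f$ is finite, hence integrable.

Let $t\ge h$. Then $\underline t\ge t/2$, and $\underline t-\underline r\ge(t-r)/2$ for $r<\underline t$. So (25), applied at time $\underline t$, gives

$$
f(t)\lesssim\eta\,t^{-\gamma-a}+\int_0^t(t-r)^{-\frac12-a}f(r)\,dr .
$$

This holds trivially for $t<h$. Since $\gamma+a<1$ and $\frac12+a<1$, (6) gives $f(t)\lesssim\eta\,t^{-\gamma-a}$.

Finally, insert this bound in (25) for general $q\ge p$. By $t-\underline r\ge t-r$ and (4),

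$$
\|\rho_t-\rho^h_t\|_{q'}\lesssim\eta\,t^{-\gamma-c}\big(1+t^{\frac12-a}\big)\lesssim\eta\,t^{-\gamma-c}.
$$

This is (3). ∎

## References

- **[BJ]** O. Bencheikh and B. Jourdain, *Convergence in total variation of the Euler–Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise*, SIAM J. Numer. Anal. 60 (2022), 1701–1740.
- **[Bo]** J.-M. Bony, *Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires*, Ann. Sci. École Norm. Sup. 14 (1981), 209–246.
- **[BP]** A. Benedek and R. Panzone, *The spaces $L^P$, with mixed norm*, Duke Math. J. 28 (1961), 301–324.
- **[He]** D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
- **[HLL]** Z. Hao, K. Lê and C. Ling, *Weak approximation of kinetic SDEs: closing the criticality gap*, arXiv:2602.18411 (2026).
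- **[HLL0]** Z. Hao, K. Lê and C. Ling, *Quantitative approximation of stochastic kinetic equations: from discrete to continuum*, arXiv:2409.05706 (2024).
- **[HRZ]** Z. Hao, M. Röckner and X. Zhang, *Second-order fractional mean-field SDEs with singular kernels and measure initial data*, Ann. Probab. 54 (2026), 1–62.
- **[JM1]** B. Jourdain and S. Menozzi, *Convergence rate of the Euler–Maruyama scheme applied to diffusion processes with $L^q$–$L^\rho$ drift coefficient and additive noise*, Ann. Appl. Probab. 34 (2024), 1663–1697.
- **[JM2]** B. Jourdain and S. Menozzi, *Weak error for SDEs with additive stable noise and singular drift: choose the test function in the same space as the drift!*, arXiv:2604.20323 (2026).
- **[LR]** P. D. Lax and R. D. Richtmyer, *Survey of the stability of linear finite difference equations*, Comm. Pure Appl. Math. 9 (1956), 267–293.
- **[RZ]** C. Ren and X. Zhang, *Heat kernel estimates for kinetic SDEs with drifts being unbounded and in Kato's class*, Bernoulli 31 (2025), 1402–1427.
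- **[TT]** D. Talay and L. Tubaro, *Expansion of the global error for numerical schemes solving stochastic differential equations*, Stochastic Anal. Appl. 8 (1990), 483–509.
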